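\documentclass[10pt,british]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{babel,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}[thm]{Theorem A}
\newtheorem{thmB}[thm]{Theorem B}
\newtheorem{frontier}[thm]{Frontier Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proviso}[thm]{Proviso}
\newtheorem{void}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\RF}{\R_{\mathrm{an},\mathcal{F}}}
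\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{A Hardy Field Criterion for O-minimality\\ and Analytic Cell Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF$ be a set of germs at $+\infty$ of real analytic functions of one variable. If the expansion of $\Ran$ by $\cF$ is o-minimal, then no germ obtained from $\cF$ by solving a non-singular system of equations can oscillate. We prove the converse. No asymptotic expansion, growth condition or differential equation is assumed. We also prove that every o-minimal structure generated in this way has analytic cell decomposition. It follows that a set of analytic germs is definable in an o-minimal expansion of $\Ran$ if and only if it lies in a Hardy field closed under implicit functions, and that the maximal such fields are themselves Hardy fields of o-minimal structures.
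\end{abstract}

\section{Introduction}

In \cite{RS15} Rolin and Servi derive o-minimality from quasianalyticity. Their starting point is a family of algebras of germs, one for each number of variables, in which every germ is determined by a series with real exponents. We ask here what can be said when both the series and the algebras in several variables are removed. We give an exact answer for analytic generators of one variable.

\medskip

Recall that an expansion $\cS$ of the real field is \emph{o-minimal} if every subset of $\R$ definable in $\cS$ is a finite union of points and intervals (see \cite{vdD98}; real parameters are always allowed). The basic analytic example is $\Ran$, whose definable sets are the globally subanalytic sets. The germs at $+\infty$ of the unary functions definable in an o-minimal structure $\cS$ form a \emph{Hardy field} $\cH(\cS)$, that is, a field of germs closed under differentiation. Thus non-oscillation of germs is necessary for o-minimality. The known sufficient conditions use much more information.
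\begin{itemize}
\item The quasianalytic method \cite{RSW03,KRS09,RS15,RSS24} needs asymptotic expansions in every number of variables. It produces polynomially bounded structures.
\item The Pfaffian method \cite{Kho91,Wil99,Spe99} needs triangular systems of differential equations of order one.
\item Rolin, Sanz and Sch\"afke \cite{RSS07} give a condition in one variable, a strong form of quasianalyticity, for solutions of analytic differential equations which have power series expansions. This is the earlier result closest to ours. They also show that belonging to a Hardy field is not enough for o-minimality.
\item Chernikov, Kaplan and Padgett \cite{CKP26} prove that an analytic Abel function of the exponential generates an o-minimal structure. They use its functional equation and its growth.
\end{itemize}
There is also the general test of Wilkie and Lion \cite{Wil99,Lio02}, which reduces o-minimality to the finiteness of the set of all non-singular solutions of every square system.

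Hardy fields are usually constructed well before the corresponding structures. This is the case for the Ilyashenko fields of \cite{Spe18,GKS20}, which come from Dulac's problem. Speissegger explains in \cite{Spe26} that the next step towards o-minimality would be to build analogues of these fields in several variables, with transseries in place of power series, and that a method of this kind is lacking. This leads to a basic question: \emph{is there a property of germs in one variable which is equivalent to o-minimality?}

\medskip

Our first result (Theorem A) is that there is. Let $\cF$ be any set of analytic germs at $+\infty$. Call a germ \emph{$\cF$-implicit} if it is a coordinate of a curve, parametrised by a half-line, which solves a non-singular system built from $\cF$ and from subanalytic functions. Then the structure $\RF$ is o-minimal if and only if the $\cF$-implicit germs form a Hardy field. The hypothesis concerns one connected curve at a time. It says nothing about the number of branches of a system, about branches which stop at a finite time, or about uniformity in families. All these finiteness properties follow from it.

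Our second result (Theorem B) is that $\RF$ has analytic cell decomposition whenever it is o-minimal. This property fails for general o-minimal structures \cite{RSW03,LR09}. It is not a formal consequence of the analyticity of the generators, since definable functions include pointwise limits. Together, the two theorems identify the maximal Hardy fields of analytic germs closed under implicit functions with the maximal o-minimal structures of the form $\RF$.

\medskip

Both proofs are by induction on the number of points at which the new functions are evaluated. A similar count organises the proof in \cite{CKP26}. To remove one such point $t$, we regard the values of the generators at $t$ as parameters moving along a path, and we eliminate them one at a time. This produces a system whose solutions form curves over the $t$-axis. As in \cite{vdD84,Wil96}, we follow these curves to their ends. A curve which reaches $t=+\infty$ is controlled by the hypothesis. If a curve stops because another evaluation point escapes to infinity, we freeze that point and use the inductive hypothesis. The remaining ends are handled by Weierstrass division along a stratum. Theorem B rests on the same alternative, which we use to show that limits of implicit manifolds satisfy analytic differential equations. The idea of studying limits through their jets is due to Lion and Speissegger \cite{LS00,LS04}.

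\medskip

We should say what is not done here. We do not verify the criterion for a new concrete class of germs, and we do not prove model-completeness. Our generators have one variable, so our theorems do not contain those of \cite{RS15}.

\medskip

Section \ref{sec:setting} contains the definitions, the statements and their first consequences. In Section \ref{sec:regular} we develop the geometry of sets defined with a bounded number of evaluation points. Theorem A is proved in Section \ref{sec:elimination} and Theorem B in Section \ref{sec:limits}.

\section{Setting and main results}\label{sec:setting}

\subsection{Implicit germs}

Unless stated otherwise, germs are taken at $+\infty$. A germ is \emph{analytic} if it has a real analytic representative on a half-line. It is \emph{non-oscillating} if it is eventually zero or eventually different from zero. We fix a set $\cF$ of analytic germs.

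\begin{defn}\label{def:implicit}
A tuple $\eta=(\eta_1,\ldots,\eta_n)$ of analytic germs is an \emph{$\cF$-implicit curve} if there exist
\begin{itemize}
\item germs $f_1,\ldots,f_l$, each a derivative of order $\geq0$ of an element of $\cF$,
\item indices $i_1,\ldots,i_l$ such that every $\eta_{i_k}$ tends to $+\infty$,
\item an analytic map $P\colon W\to\R^n$, definable in $\Ran$, with $W\subseteq\R^{1+n+l}$ open,
\end{itemize}
such that, for all large $t$, the map $\Phi(t,y)=P(t,y,f_1(y_{i_1}),\ldots,f_l(y_{i_l}))$ is defined at $(t,\eta(t))$ and
\[
\Phi(t,\eta(t))=0,\qquad \det\frac{\partial\Phi}{\partial y}(t,\eta(t))\neq0 .
\]
The coordinates of such curves are the \emph{$\cF$-implicit germs}. We denote their set by $\cI(\cF)$. A Hardy field $\cH$ of analytic germs is \emph{implicitly closed} if $\cI(\cH)=\cH$.
\end{defn}

\begin{rems}\label{rems:implicit}
\
\begin{enumerate}
\item By juxtaposing systems and adding one equation, we see that $\cI(\cF)$ is a ring containing $\cF$, and that it contains $1/h$ whenever $h\in\cI(\cF)$ is eventually different from zero. By Cramer's rule it is closed under differentiation. Hence it is a Hardy field if and only if its elements are non-oscillating.
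\item If $\cS$ is an o-minimal expansion of $\Ran$ and $\cF\subseteq\cH(\cS)$, then $\cI(\cF)\subseteq\cH(\cS)$. Indeed, for large $t_0$ the graph of $\eta$ over $(t_0,\infty)$ is a connected component of the definable set $\{t>t_0,\ \Phi=0,\ \det\partial\Phi/\partial y\neq0\}$.
\end{enumerate}
\end{rems}

\subsection{The theorems}

\begin{defn}\label{def:structure}
For every $f\in\cF$ choose a representative which is analytic on a neighbourhood of a closed half-line $[a_f,\infty)$. We denote by $\RF$ the expansion of $\Ran$ by the restrictions of these representatives to $[a_f,\infty)$. Its definable sets do not depend on the choices.
\end{defn}

\begin{thmA}
The following are equivalent.
\begin{enumerate}
\item The structure $\RF$ is o-minimal.
\item Every $\cF$-implicit germ is non-oscillating.
\item The ring $\cI(\cF)$ is a Hardy field.
\end{enumerate}
\end{thmA}

\begin{thmB}
If $\RF$ is o-minimal, then it has analytic cell decomposition. In particular, every germ in $\cH(\RF)$ is analytic.
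\end{thmB}

In view of Remarks \ref{rems:implicit}, only the implication $2\Rightarrow1$ of Theorem A remains to be proved.

\subsection{Hardy fields of o-minimal structures}

We identify two structures which have the same definable sets.

\begin{cor}\label{cor:hardy}
\
\begin{enumerate}
\item A set of analytic germs lies in the Hardy field of some o-minimal expansion of $\Ran$ if and only if it lies in an implicitly closed Hardy field.
\item Let $\cS$ be any o-minimal expansion of $\Ran$. The analytic germs in $\cH(\cS)$ form the Hardy field of a reduct of $\cS$ which has analytic cell decomposition.
\item The maps $\cH\mapsto\R_{\mathrm{an},\cH}$ and $\cS\mapsto\cH(\cS)$ are inverse bijections between the maximal implicitly closed Hardy fields and the structures which are maximal among the o-minimal structures of the form $\RF$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\cH$ is implicitly closed, then $\R_{\mathrm{an},\cH}$ is o-minimal by Theorem A, and its Hardy field contains $\cH$. If $\RF$ is o-minimal, then $\cH(\RF)$ consists of analytic germs by Theorem B. It is implicitly closed by Remarks \ref{rems:implicit}, and it generates $\RF$ over $\Ran$. Both maps preserve inclusions, so 1 and 3 follow.

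For 2, let $\cF$ be the set of analytic germs in $\cH(\cS)$. Then $\RF$ is a reduct of $\cS$, and $\cH(\RF)=\cF$ by Theorem B.
\end{proof}

\subsection{Examples}

Germs at $0^+$ are covered by the change of variable $t\mapsto1/t$.

a) Let $\cF$ consist of the coordinates of a trajectory of an analytic vector field, parametrised by one of the ambient coordinates. Theorem A gives a necessary and sufficient condition for the trajectory to generate an o-minimal expansion of $\Ran$. The example in \cite{RSS07} shows that it is not enough to test analytic functions along the trajectory. There the oscillation only appears when the trajectory is evaluated at two points.

b) The transexponential structures of \cite{CKP26} are of the form $\RF$. So is the expansion of $\Ran$ by the germs of Euler's $\Gamma$ and Riemann's $\zeta$, which is o-minimal by \cite{RSS24}. By Theorem B these structures have analytic cell decomposition, as does every reduct of them generated over $\Ran$ by unary functions.

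c) Some Denjoy-Carleman structures of \cite{RSW03} define nowhere analytic functions. By Theorem B, such a function is not definable in any o-minimal structure $\RF$, however large $\cF$ is.

\section{Regular sets}\label{sec:regular}

In this section we assume nothing about the oscillation of $\cF$. We introduce a finiteness property $(\mathrm{F}_m)$ for systems with $m$ evaluation points and draw its consequences. It is essential that none of our constructions increases $m$. For this reason we cannot use cell decomposition or fibre products.

\subsection{Arguments and ordinary variables}

\begin{notation}
Let $\cB_N$ be the ring of functions on $\R^N$ generated by the coordinates and by the functions which extend analytically to the torus $\mathbb{P}^1(\R)^N$. These functions are definable in $\Ran$. They also generate $\Ran$: if $h$ is analytic near $a\in\R^N$ and $\varepsilon$ is small, then the substitution $x_i=a_i+\varepsilon v_i/(1+v_i^2)$ turns $h$ into an element of $\cB_N$.

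Let $\cG$ be the set of all derivatives of order $\geq0$ of the functions $u\mapsto f(a_f+u^2)$, for $f\in\cF$. Its elements are analytic on $\R$, and each is even or odd. The expansion of the real field by $\cG$ and by all the $\cB_N$ has the same definable sets as $\RF$.
\end{notation}

\begin{defn}
We denote by $\cA_{m,n}$ the ring of all functions on $\R^m\times\R^n$ of the form
\[
(u,v)\mapsto B(u,v,g_1(u_{i_1}),\ldots,g_l(u_{i_l})),\qquad l\in\N,\quad B\in\cB_{m+n+l},\quad g_k\in\cG .
\]
It is closed under partial derivatives. We call $u_1,\ldots,u_m$ the \emph{arguments} and $v_1,\ldots,v_n$ the \emph{ordinary variables}. We reorder the coordinates freely, and write $\cA$ when the indices are clear.

A \emph{regular set} with $m$ arguments is a set
\[
Z=\{x\in\R^{m+n}:\ \Phi(x)=0,\ \Delta(x)\neq0\},
\]
where $\Phi\in\cA_{m,n}^q$ and $\Delta$ is a multiple, in $\cA_{m,n}$, of a $q\times q$ minor $J$ of the Jacobian matrix of $\Phi$. We allow $q=0$, with $J=1$. Thus $Z$ is an analytic manifold of dimension $m+n-q$.

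Let $c$ be a tuple of $p$ coordinates. If $J$ involves no derivative with respect to $c$, we say that $Z$ is \emph{regular over $c$}. Then $c\colon Z\to\R^p$ is a submersion, and we write $Z_a$ for its fibre over $a$.

Finally, a \emph{path} is a map $\Gamma\colon\R\to\R^k$ each of whose components is the identity or belongs to $\cG$.
\end{defn}

\begin{rems}\label{rems:operations}
We shall use two operations repeatedly.

\smallskip\noindent\emph{Replacing an argument by a path.} The elements of $\cA_{m+1,n}$ are exactly the functions $(u,t,v)\mapsto\psi(u,v,\Gamma(t))$, where $\Gamma$ is a path in some $\R^k$ and $\psi\in\cA_{m,n+k}$.

\smallskip\noindent\emph{Inverting an ordinary variable.} Let $v$ be an ordinary variable and $\varphi\in\cA$. For large $\nu$, the function $v^\nu\varphi(\ldots,1/v,\ldots)$ extends to an element of $\cA$. Apply this to $\Phi$ and $\Delta$, and multiply the new $\Delta$ by $v$ and by the new minor. We see that $v\mapsto1/v$ maps $Z\cap\{v\neq0\}$ onto a regular set with the same arguments. It is regular over $c$ if $Z$ is and $v$ is not in $c$.
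\end{rems}

\begin{defn}
Property $(\mathrm{F}_m)$ states that every regular set of dimension $0$ with $m$ arguments, and any number of ordinary variables, is finite.
\end{defn}

\subsection{Uniform bounds}

The next two lemmas follow Khovanskii \cite{Kho91} and Lion \cite{Lio02}. We give the proofs in order to keep track of the arguments.

\begin{lem}\label{lem:morse}
Let $Z$ be regular over a $p$-tuple $c$, and let $C\subseteq\R^p$ be countable. There are a proper function $\rho\colon Z\to[0,\infty)$ and a set $Z'\subseteq Z\times\R^q$, regular over $c$, of dimension $p$ and with the same arguments as $Z$, with the following property. For every $a\in C$, the restriction of $\rho$ to $Z_a$ is a Morse function, and $Z'_a$ projects bijectively onto its critical set. In particular, the projection of $Z'_a$ meets every connected component of $Z_a$.
\end{lem}

\begin{proof}
Write $x=(y,c)$ and put $\rho(x)=|x-\alpha|^2+\Delta(x)^{-2}$. This function is proper on $Z$. Changing $\alpha$ adds an arbitrary linear form to $\rho$, up to a constant. By Sard's theorem we may therefore choose $\alpha$ so that $\rho$ is a Morse function on $Z_a$ for all $a\in C$. Introduce ordinary variables $\mu_1,\ldots,\mu_q$ and the equations
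\[
\Phi=0,\qquad \Delta^3\nabla_y\rho=\sum_{k=1}^q\mu_k\nabla_y\Phi_k ,
\]
which belong to $\cA$. Let $J'$ be their Jacobian determinant with respect to $(y,\mu)$, and let $Z'$ be the set of solutions with $\Delta J'\neq0$. By the bordered Hessian criterion, these solutions correspond to the non-degenerate critical points of $\rho$ on the fibres. Finally, $\rho$ attains a minimum on every component of a fibre.
\end{proof}

\begin{lem}\label{lem:uniform}
Assume $(\mathrm{F}_m)$. If $Z$ has $m$ arguments and is regular over $c$, then the number of connected components of $Z_a$ is finite and bounded independently of $a$.
\end{lem}

\begin{proof}
We use induction on the length $p$ of $c$. Suppose that $Z_{a_j}$ has at least $j$ components, for every $j\in\N$. Lemma \ref{lem:morse} gives $Z'$ such that $Z'_{a_j}$ has at least $j$ points. If $p=0$, this contradicts $(\mathrm{F}_m)$.

Otherwise write $c=(c',c_p)$. The set $Z'$ is regular over $c'$. The fibres of $c'$ are curves on which $c_p$ has no critical point, so $c_p$ is injective on each of their components. Hence these fibres have arbitrarily many components, contrary to the inductive hypothesis.
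\end{proof}

The rings $\cA_{m,n}$ need not be Noetherian. The following substitute is in the spirit of Tougeron's topologically Noetherian algebras \cite{Tou91}.

\begin{lem}\label{lem:chain}
Assume $(\mathrm{F}_m)$. Let $S$ be a connected component of a regular set with $m$ arguments. Let $V_1\supseteq V_2\supseteq\cdots$ be non-empty subsets of $S$, each the zero set in $S$ of an element of $\cA$. Then $\bigcap_kV_k\neq\emptyset$.
\end{lem}

\begin{proof}
We may assume that all the $V_k$ have the same dimension $e$. Homology and cohomology are taken with coefficients in $\mathbb{Z}/2$. The sets $S$ and $S\setminus V_1$ are unions of components of regular sets with $m$ arguments. By Lemma \ref{lem:morse} and $(\mathrm{F}_m)$, each carries a proper non-negative Morse function with finitely many critical points, and so has finite cohomology. By duality, the Borel-Moore group
\[
H_e^{\mathrm{BM}}(V_1)\cong H^{\dim S-e}(S,S\setminus V_1)
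\]
is finite.

A real analytic set of dimension $e$ has a fundamental class in Borel-Moore homology modulo $2$, which is locally non-zero at its regular points of dimension $e$ \cite{BH61}. Hence there is an infinite set $K$ of indices $k$ for which the classes $[V_k]$ have the same image in $H_e^{\mathrm{BM}}(V_1)$. Take $k_0\in K$ and a regular point $x$ of dimension $e$ of $V_{k_0}$ near which $V_{k_0}=V_1$. The common image is locally non-zero at $x$. Therefore $x\in V_k$ for all $k\in K$.
\end{proof}

\subsection{Strata and their frontiers}

\begin{notation}
A \emph{generalised point} of $\R^{m+n}$ is a family $(x_j)$ of points, indexed by a set which carries an ultrafilter. ``Almost all $j$'' refers to this ultrafilter. We associate to $(x_j)$ the prime ideal
\[
\fp=\{\varphi\in\cA_{m,n}:\ \varphi(x_j)=0\text{ for almost all }j\}.
\]
\end{notation}

\begin{lem}\label{lem:stratum}
Assume $(\mathrm{F}_m)$. Let $(x_j)$ be a generalised point and let $c$ be a tuple of coordinates. There are splittings $x=(z,w)$ and $c=(c',c'')$, with $c'$ in $z$ and $c''$ in $w$, and a connected component $S$ of a regular set $\{\Theta=0,\ \det\partial\Theta/\partial w\neq0\}$, such that:
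\begin{enumerate}
\item $x_j\in S$ for almost all $j$;
\item $\fp$ is the ideal of all elements of $\cA_{m,n}$ which vanish on $S$;
\item locally on $S$, the tuple $c''$ is an analytic function of $c'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a tuple $\Theta$ of elements of $\fp$, of maximal length, whose differentials are independent at almost all $x_j$. On the kernel of $\dd\Theta(x_j)$, select from the differentials of $c$ a maximal independent family $\dd c'$. Complete it by differentials of other coordinates to a basis $\dd z$. One selection works for almost all $j$. Let $w$ be the remaining coordinates and $\Delta_S=\det\partial\Theta/\partial w$. By Lemma \ref{lem:uniform}, the set $\{\Theta=0,\ \Delta_S\neq0\}$ has finitely many components. One of them, $S$, contains almost all $x_j$.

The tuple $z$ is a system of local coordinates everywhere on $S$. For $\varphi\in\cA$ put
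\[
\xi_i\varphi=\det\frac{\partial(\Theta,\varphi)}{\partial(w,z_i)}\in\cA .
\]
On $S$, the operator $\xi_i$ is the vector field $\Delta_S\,\partial/\partial z_i$. The maximality of $\Theta$ gives $\xi_i\fp\subseteq\fp$. Let $\varphi\in\fp$. For every $k$, the set of points of $S$ at which $\varphi|_S$ vanishes to order at least $k$ is the zero set of an element of $\fp$, so it is not empty. By Lemma \ref{lem:chain}, the function $\varphi|_S$ is flat at some point. Hence it vanishes identically. The converse inclusion in 2 follows from 1.

Finally, if $z_i$ is not in $c'$, then the components of $\xi_ic''$ belong to $\fp$ by the choice of $c'$. So they vanish on $S$, which proves 3.
\end{proof}

\begin{defn}
We call $S$ a \emph{stratum} of $(x_j)$, and the length $e$ of $c'$ the \emph{rank} of $(x_j)$ over $c$. The image under $c$ of the germ of $S$ at $x_j$ is the germ at $c(x_j)$ of an analytic manifold of dimension $e$. We call it the \emph{sheet} $M_j$. By 2, the germs of two strata at $x_j$ agree for almost all $j$, so the rank and almost all the sheets are independent of the choices.
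\end{defn}

The next lemma compares a stratum with a regular set which accumulates on it. Its proof uses formal division with a single denominator, a device familiar from \cite{BM87}; compare also the treatment of frontiers in \cite{Gab96}.

\begin{frontier}\label{lem:frontier}
Assume $(\mathrm{F}_m)$. Let $(x_j)$ be a generalised point of $\R^{m+n}$ with stratum $S$, rank $e$ over $c$ and sheets $M_j$. Let $Z\subseteq\R^{m+n}$ be regular over $c$, with fibres of dimension $D$. Suppose that $x_j$ lies in the closure of $Z\cap c^{-1}(M_j)$ for almost all $j$. Then
\[
\dim S-e\leq D .
\]
If equality holds, then $x_j\in Z$ for almost all $j$.
\end{frontier}

\begin{proof}
Write $x=(y,c)$, $z=(c',y')$ and $w=(c'',y'')$. Let $\Phi$, $\Delta$, $J$ and $q$ be the data defining $Z$, and let $r$ be the length of $y''$. Then $q-r=\dim S-e-D$. We assume that $r\leq q$, and prove that $r=q$ and $x_j\in Z$ for almost all $j$.

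Let $A$ be the ring of restrictions to $S$ of elements of $\cA[1/\Delta_S]$. It is a domain, stable under the derivations $\partial/\partial z_i$ of $S$. For $s=(s_1,\ldots,s_r)$, consider the local ring
\[
B_r=\bigcup_{h\in A\setminus\{0\}}A[1/h][[s]] .
\]
It is Noetherian, by the usual induction on $r$. Indeed, after a real linear change of variables, a non-zero $F\in B_r$ satisfies $F(0,s_r)\neq0$. Once the first non-zero coefficient of $F(0,s_r)$ has been inverted, formal Weierstrass division by $F$ introduces no further denominator. So $B_r/(F)$ is a finite $B_{r-1}$-module. The maximal ideal of $B_r$ is $(s_1,\ldots,s_r)$ and the ideals $(s_1,\ldots,s_i)$ are prime. Hence $B_r$ is regular of dimension $r$.

Locally, $S$ is given by $y''=Y(z)$, $c''=\sigma(c')$. For $\varphi\in\cA$, let $\varphi^\sharp(z,s)$ be the result of the substitution $y''=Y(z)+s$, $c''=\sigma(c')$. Near $x_j$ this is the restriction of $\varphi$ to $c^{-1}(M_j)$, in coordinates in which $S=\{s=0\}$. Its Taylor coefficients in $s$ are restrictions to $S$ of elements of $\cA$, so we may regard $\varphi^\sharp$ as an element of $B_r$. Under $\varphi\mapsto\varphi^\sharp$, the partial derivatives with respect to $y$ become derivations of $B_r$: the derivative with respect to $y''_k$ becomes $\partial/\partial s_k$, and the derivative with respect to a coordinate $z_i$ of $y'$ becomes
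\[
\frac{\partial}{\partial z_i}-\sum_k\frac{\partial Y_k}{\partial z_i}\frac{\partial}{\partial s_k}.
\]
Here we have used that $\sigma$ does not depend on $y'$.

Let $\fq$ be a prime ideal of $B_r$ which contains the components of $\Phi^\sharp$ but not $J^\sharp$. Applying these derivations, we see that the $q$ components of $\Phi^\sharp$ are linearly independent in the cotangent space of the regular local ring $(B_r)_\fq$. So $\fq$ has height at least $q$. This is impossible if $r<q$, and it forces $\fq$ to be maximal if $r=q$. Consequently the radical of the ideal $(\Phi^\sharp)$ contains $J^\sharp$ in the first case, and all the $s_kJ^\sharp$ in the second.

The finitely many identities which express this hold in a single ring $A[1/h][[s]]$. By Lemma \ref{lem:stratum}, $h(x_j)\neq0$ for almost all $j$. For such $j$, expand the coefficients in Taylor series at $x_j$. We obtain the same membership in the ring of real formal power series in $(z-z(x_j),s)$. By faithful flatness it also holds in the ring of convergent series.

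If $r<q$, it follows that $Z\cap c^{-1}(M_j)$ is empty near $x_j$, contrary to the assumption. So $r=q$, and the points of $Z\cap c^{-1}(M_j)$ near $x_j$ lie in $S$. There are such points, so $\Delta$ does not vanish identically on $S$, and $\Delta\notin\fp$. Since $\Phi(x_j)=0$ by continuity, $x_j\in Z$ for almost all $j$.
\end{proof}

\section{Elimination of an argument}\label{sec:elimination}

The main result of this section is Proposition \ref{prop:stray}, which gives the step from $(\mathrm{F}_m)$ to $(\mathrm{F}_{m+1})$. Theorem A is deduced at the end of the section.

\begin{proviso}
In this section every $\cF$-implicit germ is assumed to be non-oscillating. Up to the end of the proof of Proposition \ref{prop:stray}, we fix $m$ and assume $(\mathrm{F}_m)$. Sequences are regarded as generalised points by means of a fixed non-principal ultrafilter on $\N$.
\end{proviso}

\begin{defn}
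A \emph{configuration} consists of a path $\Gamma\colon\R\to\R^k$ and of sequences $y_j\in\R^{m+n}$ and $t_j\to+\infty$. Its stratum, rank and sheets are those of the generalised point
\[
x_j=(y_j,\Gamma(t_j))\in\R^{m+n+k}
\]
over the last $k$ coordinates $c$, which are ordinary. The configuration is \emph{stray} if, for almost all $j$, the germ of $\Gamma$ at $t_j$ does not take its values in the sheet $M_j$.
\end{defn}

\begin{rems}\label{rems:stray}
\
\begin{enumerate}
\item A stray configuration has rank smaller than $k$, since a sheet of dimension $k$ is open.
\item Suppose that $\psi\in\fp$ and that, for almost all $j$, there is no analytic germ $y(t)$ at $t_j$ with $y(t_j)=y_j$ and $\psi(y(t),\Gamma(t))\equiv0$. Then the configuration is stray. Otherwise we could lift $\Gamma$ from $M_j$ to the stratum, on which $\psi$ vanishes.
\end{enumerate}
\end{rems}

\begin{prop}\label{prop:stray}
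There is no stray configuration.
\end{prop}

\begin{proof}
Suppose that there is one. Among all stray configurations, with $n$, $k$ and $\Gamma$ arbitrary, choose one of minimal rank $e$. Let $S$ and $c=(c',c'')$ be as in Lemma \ref{lem:stratum}. Split $\Gamma=(\Gamma_1,\Gamma_2)$ accordingly, so that $\Gamma_1$ is a path in $\R^e$, and write $M_j$ as a graph $c''=\sigma_j(c')$. By minimality and the first of Remarks \ref{rems:stray},
\begin{equation}\label{eq:minimal}
\text{no configuration with path $\Gamma_1$ is stray.}
\end{equation}

We begin by reducing to a curve. The regular set of which $S$ is a component is regular over $c'$. Apply Lemma \ref{lem:morse} to it and to the values $\Gamma_1(t_j)$. We obtain a set $Z=\{\Phi=0,\ \Delta\neq0\}$ with $m$ arguments, regular over $c'$ and of dimension $e$. For almost all $j$, some point of $Z$ lies above the component through $x_j$ of the fibre of $c'$ on $S$. By assertion 3 of Lemma \ref{lem:stratum}, the germ which expresses $c''$ in terms of $c'$ is locally constant along this component, hence constant. So $c''=\sigma_j(c')$ on $Z$ near the new point.

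From now on $y$ denotes all the coordinates of the ambient space of $Z$ other than $c'$, and we write the new point as $(y_j,\Gamma_1(t_j))$. The set
\[
C=\{(y,t):\ (y,\Gamma_1(t))\in Z\}
\]
is an analytic curve on which $t$ has no critical point. Its component through $(y_j,t_j)$ is therefore the graph of an analytic map $\eta_j$ on an open interval, with right endpoint $t_j^*\in(t_j,+\infty]$. The original configuration is stray. Hence there are a coordinate $\lambda$ of $c''$ and a corresponding component $\gamma$ of $\Gamma_2$ such that, for almost all $j$,
\begin{equation}\label{eq:zero}
\lambda\circ\eta_j-\gamma\quad\text{vanishes at $t_j$, but not identically.}
\end{equation}
One of the following three cases holds for almost all $j$.

\smallskip\noindent\textbf{Case 1.} $t_j^*=+\infty$.

By Lemma \ref{lem:uniform}, the fibres of $Z$ over $c'$ have bounded cardinality. So only finitely many components of $C$ reach $t=+\infty$, and almost all the $\eta_j$ are one map $\eta$. By \eqref{eq:zero}, the analytic germ $\lambda\circ\eta-\gamma$ oscillates. We show that it is $\cF$-implicit, which is a contradiction.

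Each argument $u_i\circ\eta$ has a limit in $\R\cup\{\pm\infty\}$. If not, it is non-constant and takes one value $a$ at times $s_j\to+\infty$. Near $s_j$, the only solution of $\Phi(y,\Gamma_1(t))=0$ through $\eta(s_j)$ is $\eta$. The second of Remarks \ref{rems:stray}, applied to $|\Phi|^2+(u_i-a)^2$, then shows that the configuration $(\Gamma_1,\eta(s_j),s_j)$ is stray. This contradicts \eqref{eq:minimal}.

We now put the system $\Phi(y,\Gamma_1(t))=0$ in the form required by Definition \ref{def:implicit}. First add an unknown, with an equation stating that it equals $\lambda-\gamma(t)$. If $u_i\circ\eta$ has a finite limit, the functions $g(u_i)$ are only used on a bounded interval, where they are definable in $\Ran$. If the limit is infinite, then for each $f\in\cF$ which occurs we add an unknown $s$ and the equation $s=a_f+u_i^2$. Along the curve $s\to+\infty$, and the corresponding functions $g(u_i)$ are polynomials in $u_i$ and in the derivatives of $f$ at $s$. We treat the functions $g(t)$ in the same way. The new equations are solved for the new unknowns, so the system stays non-singular. Thus $\lambda\circ\eta-\gamma\in\cI(\cF)$.

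\smallskip\noindent\textbf{Case 2.} $t_j^*<+\infty$, and some argument of $\eta_j$ is unbounded as $t\to t_j^*$.

We may assume that it is always the same argument $u_i$, and that it is always unbounded on the same side, say from above. Fix $N\in\N$. Since $t_j^*\to+\infty$, there are $N$ such indices $j$ with distinct $t_j^*$. Choose pairwise disjoint intervals ending at these times. The image of each of them under the corresponding $u_i\circ\eta_j$ contains a half-line. By Sard's theorem, some $R\in\R$ is attained on all $N$ intervals and is a regular value on each.

Substitute $u_i=R$ in $\Phi(y,\Gamma_1(t))=0$. We obtain a square system, in $t$ and the remaining coordinates of $y$, with at least $N$ non-singular solutions. It has only $m$ arguments, namely $t$ and the $u_l$ with $l\neq i$. It depends on $R$ through $R$ itself and a fixed finite list of values $g(R)$. Regard these as ordinary variables. Lemma \ref{lem:uniform} then bounds the number of non-singular solutions independently of $R$. For large $N$ this is a contradiction.

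\smallskip\noindent\textbf{Case 3.} $t_j^*<+\infty$, and the arguments of $\eta_j$ are bounded on $(t_j,t_j^*)$.

The graph of $\eta_j$ over $(t_j,t_j^*)$ is then a component of a set definable in $\Ran$. So each of its coordinates has a limit in $\R\cup\{\pm\infty\}$ as $t\to t_j^*$. The coordinates with an infinite limit are ordinary, and they are the same for almost all $j$. Invert them as in Remarks \ref{rems:operations}, keeping the names $Z$ and $\eta_j$. Now $\eta_j(t)$ has a finite limit $y_j^*$. The point
\[
x_j^*=(y_j^*,\Gamma_1(t_j^*))
\]
does not belong to $Z$. This is clear if some variable has been inverted, since it vanishes at $x_j^*$. If none has, it holds because $\eta_j$ cannot be continued.

By \eqref{eq:minimal}, the configuration $(\Gamma_1,y_j^*,t_j^*)$ is not stray. So for almost all $j$ the germ of $\Gamma_1$ at $t_j^*$ takes its values in the sheet $M_j^*$ of this configuration. The points $(\eta_j(t),\Gamma_1(t))$ then show that $x_j^*$ lies in the closure of $Z\cap(c')^{-1}(M_j^*)$. Apply the Frontier Lemma with $D=0$. The dimension of a stratum is at least its rank, so we are in the case of equality. Hence $x_j^*\in Z$ for almost all $j$, a contradiction.
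\end{proof}

\subsection{Proof of Theorem A}

\begin{void}\label{void:Fm}
We first show that $(\mathrm{F}_m)$ holds for all $m$.

Property $(\mathrm{F}_0)$ follows from the o-minimality of $\Ran$. Assume $(\mathrm{F}_m)$, and suppose that a square system with $m+1$ arguments has infinitely many non-singular solutions. Those whose arguments lie in a given bounded box form a discrete set definable in $\Ran$, hence a finite set. So there are non-singular solutions $(y_j,t_j)$ for which one of the arguments, $t_j$, tends to $\pm\infty$. The elements of $\cG$ are even or odd, so we may assume that $t_j\to+\infty$.

Write the system as $\Psi(y,\Gamma(t))=0$, where $\Psi$ has $m$ arguments and $\Gamma$ is a path. The solutions $(y_j,t_j)$ are isolated. By the second of Remarks \ref{rems:stray}, applied to $|\Psi|^2$, the configuration $(\Gamma,y_j,t_j)$ is stray. This contradicts Proposition \ref{prop:stray}.
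\end{void}

\begin{void}\label{void:wilkie}
We use Wilkie's Theorem of the Complement \cite[Theorems 1.8 and 1.9]{Wil99} in the following form. \emph{Consider an expansion of the real ordered field by total $\mathcal{C}^\infty$ functions in which every quantifier-free definable set has finitely many connected components. Then the structure is o-minimal. Moreover, every definable set is obtained from the existentially definable sets by finitely many unions, intersections, projections and topological closures.}

We apply it to the functions in $\cG$ and in the rings $\cB_N$. By introducing variables for subterms and for inequalities, we can write every quantifier-free definable set as the projection of the zero set $V$ of some $\varphi\in\cA$. Suppose that $V$ has infinitely many components, and choose points $x_j$ in distinct components. By \ref{void:Fm} and Lemma \ref{lem:stratum}, the stratum of $(x_j)$ is a connected subset of $V$ which contains almost all $x_j$. This is absurd. Hence $\RF$ is o-minimal, and Theorem A is proved.\qed
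\end{void}

\section{Limits and analyticity}\label{sec:limits}

We now turn to Theorem B. We first express definable hypersurfaces as limits. We then show that the differentials of a limit function and of all its derivatives span a space of finite dimension.

\begin{proviso}
In this section $\RF$ is o-minimal, so $(\mathrm{F}_m)$ holds for all $m$. ``Definable'' means definable in $\RF$ with real parameters, and $\dcl$ denotes definable closure over $\R$ in an elementary extension. The definable subsets of $\R^N$ whose extensions contain a given point generate a filter. Extending it to an ultrafilter on $\R^N$, we may regard that point as a generalised point. In particular, it has a stratum.
\end{proviso}

\subsection{Approximation of definable sets}

\begin{lem}\label{lem:approx}
Let $X\subseteq\R^{d+1}$ be closed, definable and without interior. There are $\varphi(p,y,b)\in\cA$, with $b$ ordinary, and a definable map $\tau\mapsto b(\tau)$ such that, for all $\tau>0$, the set
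\[
C_\tau=\{p\in\R^{d+1}:\ \exists y\ \ \varphi(p,y,b(\tau))=0\}
\]
has dimension at most $d$, and every point of $X$ of norm at most $\tau$ is within $1/\tau$ of a point of $C_\tau$.
\end{lem}

\begin{proof}
An \emph{existential family} is a family $E_b=\{p:\exists y\ \psi(p,y,b)=0\}$, with $\psi\in\cA$ and $b$ ordinary. A closed set is a \emph{limit set} if it is the Kuratowski limit of the closures of a sequence of members of one existential family. The closed subsets of $\R^N$ form a compact metrisable space for this convergence. In particular, a limit of limit sets of a given family is again a limit set.

Finite unions and products of limit sets are limit sets. So is the intersection of two limit sets $X_1=\lim E^1_\nu$ and $X_2=\lim E^2_\nu$. To see this, consider the set of points which are within $\varepsilon$ of a point of $E^1_\nu$ and of a point of $E^2_\nu$. Its cluster values as $\nu\to\infty$ lie between $X_1\cap X_2$ and the intersection of the closed $\varepsilon$-neighbourhoods of $X_1$ and $X_2$. They tend to $X_1\cap X_2$ as $\varepsilon\to0$. In the same way, the closure of a projection of a limit set is a limit set: intersect with a ball of radius $R$, project, and let first $\nu$ and then $R$ tend to infinity.

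Thus the projections of limit sets include the existentially definable sets, and they are stable under the operations in \ref{void:wilkie}. Hence every closed definable set is a limit set. In particular, $X$ is the limit of some $E_{b_\nu}$.

Put $h=\psi^2+\kappa|(p,y)|^2$, with $\kappa>0$, and consider the sets
\[
K=\{p:\exists y\ \ h\leq\varepsilon\},\qquad C=\{p:\exists y\ \ h=\varepsilon,\ \nabla_yh=0\},
\]
which depend on $(b,\kappa,\varepsilon)$. The set $K$ is compact. At a point of its boundary the minimum of $h$ in $y$ equals $\varepsilon$, so $\partial K\subseteq C$. By the theorems of Sard and Fubini, for fixed $(b,\kappa)$ the set $C$ has measure zero for Lebesgue almost every $\varepsilon$. Take such an $\varepsilon$ between $\kappa R^2$ and $2\kappa R^2$. If first $\kappa\to0$ and then $R\to\infty$, the sets $K$ approach the closure of $E_b$.

Hence $X$ is the limit of a sequence of sets $K$ for which $\dim C\leq d$. As $X$ has no interior, every point of $X$ is a limit of points of the boundaries $\partial K$, uniformly on bounded subsets of $X$. So for every $\tau$ some member of the existential family $C$ has the two required properties. We conclude by definable choice.
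\end{proof}

\subsection{Differentials}

The use of differentials to measure implicit dependence goes back to Wilkie; see \cite{JW08} for the corresponding closure operator.

\begin{notation}
Let $x=(x_1,\ldots,x_d)$ be a $\dcl$-independent tuple and let $\K=\dcl(x)$. The elements of $\K$ are the values at $x$ of definable functions. Hence the partial derivatives induce commuting derivations $\partial_1,\ldots,\partial_d$ of $\K$.

Let $\Omega$ be the $\K$-vector space generated by symbols $\dd a$, for $a\in\K$, modulo the elements
\begin{equation}\label{eq:relations}
\sum_k\varphi_k(a)\,\dd a_k\qquad(\varphi\in\cA,\ a\text{ a tuple in }\K,\ \varphi(a)=0),
\end{equation}
where the $\varphi_k$ are the partial derivatives of $\varphi$. The map $\dd\colon\K\to\Omega$ is an $\R$-linear derivation. Put
\[
\partial_i(\beta\,\dd a)=(\partial_i\beta)\,\dd a+\beta\,\dd(\partial_ia).
\]
This operator sends \eqref{eq:relations} to the element of the same kind attached to the function $(a,a')\mapsto\sum_k\varphi_k(a)a'_k$ and to the tuple $(a,\partial_ia)$. So $\Omega$ is a module over the ring of differential operators $\K[\partial_1,\ldots,\partial_d]$.

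Let $\cT$ be the sum of all submodules of $\Omega$ of finite dimension over $\K$. Every element of $\cT$ generates a submodule of finite dimension, and $\dd x_i\in\cT$ for all $i$.
\end{notation}

\begin{rem}\label{rem:torsion}
If the image in $\Omega/\cT$ of a submodule $\cV$ has finite dimension, then $\cV\subseteq\cT$. Indeed, let $\cV_0$ be the submodule generated by one element of $\cV$. The ring of differential operators is left Noetherian, so $\cV_0\cap\cT$ is finitely generated. It therefore has finite dimension, and so does $\cV_0$.
\end{rem}

\begin{notation}
Let $\LL$ be generated over $\K$, under $\dcl$, by one element larger than $\K$. Let $\cO$ be the convex hull of $\K$ in $\LL$. If $\tau\in\LL$ is any element larger than $\K$, then $\LL=\dcl(x,\tau)$ by the exchange property. The elements of $\LL$ are thus of the form $h(x,\tau)$ with $h$ definable. Taking the limit in the second variable gives the standard part map $\st\colon\cO\to\K$, which does not depend on $\tau$. The partial derivatives in $x$ give derivations $\partial_i^\tau$ of $\LL$, which extend $\partial_i$ and vanish on $\dcl(\tau)$.
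\end{notation}

\begin{lem}\label{lem:derivative}
If $a\in\cO$, then $\partial_i^\tau a\in\cO$ and $\st(\partial_i^\tau a)=\partial_i(\st a)$.
\end{lem}

\begin{proof}
After subtracting $\st a$ we may assume that $a=h(x,\tau)$ has standard part $0$. Suppose that $|\partial_i^\tau a|$ exceeds a positive element of $\K$. By cell decomposition there are a non-empty open set $U\subseteq\R^d$ and continuous functions $\varepsilon>0$ and $s_0$ on $U$ with the following properties. On $\{(p,s):p\in U,\ s>s_0(p)\}$, the function $h$ is $\mathcal{C}^1$ and $|\partial h/\partial p_i|>\varepsilon(p)$. Moreover, $h(p,s)\to0$ as $s\to\infty$, for every $p\in U$. This contradicts the mean value theorem on a compact segment of $U$ parallel to the $i$-th axis.
\end{proof}

\begin{defn}\label{def:relation}
Let $Z$ be regular over a tuple $b$ of ordinary variables. Let $P$ be a point of $Z$ with coordinates in $\LL$ such that $b(P)$ lies in $\dcl(\tau)$, for some $\tau\in\LL$ larger than $\K$. Let $\Lambda$ be the ring of all quotients of elements of $\cA$ whose denominator does not vanish at $P$ and whose value at $P$ lies in $\cO$. For $\varphi\in\Lambda$ put $\bar\varphi=\st\varphi(P)$.

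A \emph{relation} is an expression $\sum_k\beta_k\,\dd\varphi_k$, with $\beta_k,\varphi_k\in\Lambda$, which vanishes as a differential form along the fibres of $b$, on a definable open subset of $Z$ containing $P$. Its \emph{reduction} is $\sum_k\bar\beta_k\,\dd\bar\varphi_k\in\Omega$.
\end{defn}

\begin{prop}\label{prop:reduction}
In the situation of Definition \ref{def:relation}, let $D$ be the dimension of the fibres of $Z$. Then:
\begin{enumerate}
\item the reduction of every relation lies in $\cT$;
\item the elements $\dd\bar\varphi$, for $\varphi\in\Lambda$, span a subspace of $\Omega/\cT$ of dimension at most $D$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with an observation. For every finite $E\subseteq\Lambda$ there are $\psi_1,\ldots,\psi_D\in\Lambda$ which are coordinates along the fibres near $P$ and which satisfy
\begin{equation}\label{eq:bounded}
\partial\varphi/\partial\psi_l\in\Lambda\qquad(\varphi\in E,\ 1\leq l\leq D).
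\end{equation}
Indeed, add to $E$ each ambient coordinate or its inverse, choosing one whose value lies in $\cO$. Take $D$ elements of the enlarged set whose Jacobian determinant along the fibre has the largest absolute value at $P$. Then \eqref{eq:bounded} follows from Cramer's rule. Since the expressions $\dd\varphi-\sum_l(\partial\varphi/\partial\psi_l)\,\dd\psi_l$ are relations, assertion 1 implies assertion 2.

We prove 1 by induction on the number $m$ of arguments, for all $Z$, $P$ and $\tau$ at once.

\smallskip\noindent\textbf{Step 1.} \emph{For every finite $E\subseteq\Lambda$, the $\dd\bar\varphi$ with $\varphi\in E$ span a subspace of $\Omega/\cT$ of dimension at most $\dim Z$.}

Suppose first that all the arguments of $P$ lie in $\cO$. This includes the case $m=0$. Add the elements of $E$ as new ordinary variables, by passing to their graph. Then invert the ordinary variables whose values are not in $\cO$. We obtain a regular set $Z^+$ of the same dimension as $Z$, and a point $P^+$ of it with coordinates in $\cO$. The point $\st P^+$ lies in the closure of $Z^+$. By the Frontier Lemma, with $c$ empty, its stratum has dimension at most $\dim Z$. Applying \eqref{eq:relations} to the equations of this stratum, we see that the differentials of the coordinates of $\st P^+$ span a subspace of $\Omega$ of dimension at most $\dim Z$.

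Suppose now that $t(P)\notin\cO$ for some argument $t$. The function $t$ has finitely many critical values on $Z$, all of them real. So $P$ is not a critical point of $t$, and the equations of $Z$ have a maximal minor which is non-zero at $P$ and involves no derivative with respect to $t$. Replace $t$ by a path $\Gamma$ in these equations and in the elements of $E$, as in Remarks \ref{rems:operations}. Call $b'$ the new ordinary variables. We obtain a set with $m-1$ arguments, regular over $b'$, whose fibres have dimension $\dim Z-1$. At the point corresponding to $P$, the value of $b'$ is $\Gamma(t(P))$. It lies in $\dcl(\tau')$, where $\tau'=|t(P)|$ is larger than $\K$. The claim follows from assertion 2 for $m-1$.

\smallskip\noindent\textbf{Step 2.} \emph{The $\K$-span $\cV$ of the reductions of all relations is a submodule of $\Omega$.}

Let $\sum_k\beta_k\,\dd\varphi_k$ be a relation, with reduction $\omega$. Choose $\psi_1,\ldots,\psi_D$ as in \eqref{eq:bounded} for the set of all $\beta_k$ and $\varphi_k$, and put $\zeta_l=\partial/\partial\psi_l$. Contraction with $\zeta_l$ gives $\sum_k\beta_k\zeta_l\varphi_k=0$. The Lie derivative along $\zeta_l$ gives a new relation
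\[
\sum_k\bigl((\zeta_l\beta_k)\,\dd\varphi_k+\beta_k\,\dd(\zeta_l\varphi_k)\bigr),
\]
whose reduction we call $\omega_l$.

The derivation $\partial_i^\tau$ vanishes on $b(P)$, so the vector $\partial_i^\tau P$ is tangent to the fibre through $P$. By the chain rule and Lemma \ref{lem:derivative}, if $\varphi$ is one of the $\beta_k$ or $\varphi_k$, then
\[
\partial_i\bar\varphi=\sum_l\gamma_l\,\overline{\zeta_l\varphi},\qquad\text{where }\gamma_l=\partial_i\bar\psi_l .
\]
It follows that
\[
\partial_i\omega=\sum_l\gamma_l\,\omega_l+\sum_l\Bigl(\sum_k\bar\beta_k\,\overline{\zeta_l\varphi_k}\Bigr)\dd\gamma_l=\sum_l\gamma_l\,\omega_l\in\cV .
\]

By Step 1, the image of $\cV$ in $\Omega/\cT$ has finite dimension. By Step 2 and Remark \ref{rem:torsion}, $\cV\subseteq\cT$.
\end{proof}

\subsection{Proof of Theorem B}

Let $\lambda\colon\R^d\to\R$ be definable. We show that $\lambda$ is analytic outside a closed definable set of dimension smaller than $d$. Analytic cell decomposition then follows by the induction used for $\mathcal{C}^1$ cells in \cite[Chapter 7]{vdD98}. By compactness, it is enough to find, for every $\dcl$-independent $d$-tuple $x$, a definable open set containing $x$ on which $\lambda$ is analytic. Fix $x$, and let $\K$, $\LL$ and $\tau$ be as above.

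\begin{void}
We first prove that $\dd\lambda(x)\in\cT$.

Apply Lemma \ref{lem:approx} to the closure of the graph of $\lambda$, and read its conclusion in $\LL$. We find a point $P=(p,y,b(\tau))$ with $\varphi(P)=0$ and $\st p=(x,\lambda(x))$. Let $S$ be the stratum of $P$ over $b$, with the splitting $b=(b',b'')$ of Lemma \ref{lem:stratum}. Then $S$ is a component of a set $Z$ which is regular over $b'$. The function $\varphi$ vanishes on $S$, and $b$ is locally constant along the fibres of $b'$ on $S$. Since $\dim C_\tau\leq d$, the map $p$ has rank at most $d$ along the fibre at $P$.

A minor which vanishes at $P$ vanishes on all of $S$, so this rank is constant on a definable open subset of $S$ containing $P$. Cramer's rule gives a linear dependence $\sum_{k=1}^{d+1}\beta_k\,\dd p_k=0$ along the fibres, whose coefficients are quotients of elements of $\cA$, defined at $P$ and not all zero there. Divide by the coefficient of largest absolute value at $P$. We obtain a relation in which some $\bar\beta_k$ equals $1$. By Proposition \ref{prop:reduction},
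\[
\sum_{k=1}^d\bar\beta_k\,\dd x_k+\bar\beta_{d+1}\,\dd\lambda(x)\in\cT .
\]
Evaluating the relation on $\partial_i^\tau P$ and taking standard parts gives $\bar\beta_i+\bar\beta_{d+1}\partial_i\lambda(x)=0$ for $i\leq d$. Hence $\bar\beta_{d+1}\neq0$. Since the $\dd x_k$ lie in $\cT$, so does $\dd\lambda(x)$.
\end{void}

\begin{void}
It follows that the elements $\dd(\partial^\alpha\lambda(x))$, for $\alpha\in\N^d$, span a space of finite dimension. Choose $\nu$ such that those with $|\alpha|\leq\nu$ already span it, and put
\[
Y=(\partial^\alpha\lambda)_{|\alpha|\leq\nu},\qquad Y^+=(\partial^\alpha\lambda)_{|\alpha|=\nu+1}.
\]
The linear expressions of $\dd Y^+(x)$ in terms of $\dd Y(x)$ follow from finitely many of the elements \eqref{eq:relations}. Collect all the elements of $\K$ involved in a single tuple $a$, which contains $x$, $Y(x)$ and $Y^+(x)$. Regard all its coordinates as arguments, and let $S'$ be its stratum.

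The functions occurring in these instances of \eqref{eq:relations} vanish on $S'$. So, on the tangent space of $S'$ at $a$, the differentials of the coordinates $Y^+$ are linear combinations of those of the coordinates $(x,Y)$. As before, the minors which vanish at $a$ vanish on $S'$. Hence, on a definable open subset $S''$ of $S'$ containing $a$, the maps $(x,Y)$ and $(x,Y,Y^+)$ have the same constant rank. By the rank theorem, $Y^+$ is locally on $S''$ an analytic function of $(x,Y)$.

There is a definable open set $U$ containing $x$ on which $\lambda$ is $\mathcal{C}^{\nu+1}$ and on which $a$ is represented by a continuous definable map with values in $S''$. Near every real point of $U$, the map $Y$ is therefore a $\mathcal{C}^1$ solution of a system
\[
\frac{\partial Y}{\partial x_i}=H_i(x,Y)\qquad(1\leq i\leq d)
\]
with analytic $H_i$. Along the lines through that point, $Y$ solves an analytic differential equation which depends analytically on the direction. So $Y$ is analytic on $U$, and so is $\lambda$. This proves Theorem B.\qed
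\end{void}

\end{document}
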